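# Asynchronous Cooperative Parrondo's Games with an Arbitrary Number of Players

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the paradox in one-dimensional cooperative Parrondo's games depends on the number of players $N$. For Toral's probabilities, and on more than 94.5% of the parameter cube, the average capital per turn converges exponentially fast in $N$. For almost every game in this region, the occurrence of the paradox is eventually independent of $N$. This is not true of every game: for some games with all coins arbitrarily close to fair, the paradox occurs on a set of values of $N$ that has density $1/2$ and is not eventually periodic.

## 1 Introduction

Parrondo's games are losing or fair games whose random combination is winning [1]. In Toral's cooperative version [2], $N$ players sit on a circle, and the coin of game $B$ depends on the latest results of a player's two neighbors. Mihailović and Rajković [3] formulated the corresponding Markov chain and solved it for $N=3$. For Toral's probabilities they found the paradox at every $N\le12$ except $3,4,7,8$. Ethier and Lee [4] extended the computations to $N\le19$ and conjectured that the capital per turn converges as $N\to\infty$. They proved convergence, without a rate, whenever the infinite system is ergodic [5]. Their four sufficient conditions cover $3323/4032\approx82.4\%$ of the cube of games that treat both neighbors alike [5], [6], and leave out Toral's probabilities. One of them rests on Gray's theorem for attractive and repulsive systems [7]. The recent criterion of [8], applied to these games, gives only attractive ones. In [5] there is also a family in which the paradox occurs exactly for even $N$, but it uses two deterministic coins and absorbing states.

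Here we prove exponential convergence to an analytic limit on more than 94.5% of the cube, and exponential convergence for Toral's probabilities. Together with [5], this reduces the part of the cube where convergence is open from 17.6% to less than 3.7%. We also derive the asymptotics of the capital for a family of nearly fair games. In that family the paradox appears and disappears forever, with no period.

The moment equations we use are classical duality [9]. Their free parameter follows an idea of Vasilyev for cellular automata [10]. The comparison of information flow with percolation is due to Evans and Schulman [11] and Polyanskiy and Wu [12], and our edge estimate follows Ziezold and Grillenberger [13]. The decomposition at cuts adapts the Ornstein–Zernike renewal method [14].

Section 2 states the rules, and section 3 introduces two transition matrices on sets of players. The equilibrium distribution and its dependence on $N$ are analyzed in section 4. The two theorems are given in section 5, and section 6 lists what remains open.

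## 2 Features of the Game

Player $i$ is in state $s_i=0$ (loser) or $s_i=1$ (winner), and we put $\sigma_i=2s_i-1$. In game $B$ he wins with probability $p_m$, where $m=2s_{i-1}+s_{i+1}$, and the result becomes his new state. In game $A$ all four probabilities equal $p\in(0,1/2]$. Game $A+B$ has probabilities $\gamma p+(1-\gamma)p_m$, where $0<\gamma<1$.

We let each player play at rate 1 in continuous time. This does not change the stationary distributions, and it also defines the game on $\mathbb Z$, written $N=\infty$. When the stationary distribution is unique, the average capital per turn is the stationary mean [3], [5]
$$C_N=E\sigma_0 .$$
The paradox occurs at $N$ if $C_N^{(B)}<0<C_N^{(A+B)}$.

Exchanging winners and losers gives the *mirror game* $(1-p_3,1-p_2,1-p_1,1-p_0)$, whose capital is $-C_N$. The *cube* is the set of games with $p_1=p_2$, with coordinates $(p_0,p_1,p_3)$.

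## 3 Transition Matrices on Sets of Players

Below, $X$ is a finite set of players and $X^i=(X\setminus i)\cup\{i-1,i+1\}$.

### 3.1 Transition matrix for moments

Fix $u\in[1,2]$ and put $g_i=1-us_i$ and $g_X=\prod_{i\in X}g_i$. After a play of $i$, the conditional mean of $g_i$ is
$$k_0+k_1g_{i+1}+k_2g_{i-1}+k_3g_{i-1}g_{i+1},$$
where
$$k_3=\frac{p_1+p_2-p_0-p_3}{u},\qquad k_j=p_j-p_0-k_3\quad(j=1,2),\qquad k_0=1-up_0-k_1-k_2-k_3 .$$
Our first condition is that, for some $u$ and for the game or its mirror,
$$\kappa=|k_0|+|k_1|+|k_2|+|k_3|<1. \tag{I}$$
The case $u=2$ is the annihilating duality condition of [5].

We have $|g_i|\le1$, and $g_i^2=(2-u)g_i+(u-1)$ is a convex combination of $g_i$ and 1. So after a play of a uniformly chosen member of $X$, the conditional mean of $g_X$ is $\sum_Y\mathcal T(X,Y)g_Y$, with $\sum_Y|\mathcal T(X,Y)|\le\kappa$. In equilibrium,
$$Eg_X=\sum_Y\mathcal T(X,Y)\,Eg_Y\qquad(X\ne\emptyset). \tag{1}$$
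Under (I), let $Q(X,Y)=|\mathcal T(X,Y)|$, restricted to nonempty sets.

### 3.2 Transition matrix for information

Let $p_+$ and $p_-$ be the largest and the smallest $p_m$. Our second condition is
$$\sqrt{p_+(1-p_-)}-\sqrt{p_-(1-p_+)}\le\tfrac45. \tag{II}$$
Put $\theta=16/25$. For $0<x<1$,
$$\frac{(p_+-x)(x-p_-)}{x(1-x)}=p_+(1-p_-)+p_-(1-p_+)-p_+p_-\frac{1-x}{x}-(1-p_+)(1-p_-)\frac{x}{1-x}.$$
Taking the supremum over $x$ shows that (II) is equivalent to
$$(p_+-x)(x-p_-)\le\theta x(1-x)\qquad(0\le x\le1). \tag{2}$$

Let $\Theta$ be a bounded complex random variable defined jointly with the state. Put
$$F(X)=E\,|E(\Theta\mid s_X)|^2=\sum_y\frac{|\nu(y)|^2}{\pi(y)}, \tag{3}$$
where $\pi(y)=P(s_X=y)$ and $\nu(y)=E(\Theta;\,s_X=y)$. This expression is jointly convex in $(\nu,\pi)$.

**Lemma 1.** *Assume (II). After a play of $i\in X$, the new value of $F(X)$ is at most $(1-\theta)F(X\setminus i)+\theta F(X^i)$.*

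*Proof.* Condition on $s_{X\setminus i}$. Let $Z$ be the winning probability of $i$, let $x$ be its conditional mean, and put $\Theta'=E(\Theta\mid s_{X^i})$. The new state of $i$ is binary, so observing it increases the second moment in (3) by
$$\frac{|\mathrm{Cov}(\Theta',Z)|^2}{x(1-x)},$$
or by zero if $x\in\{0,1\}$. We have $\mathrm{Var}\,Z\le(p_+-x)(x-p_-)$. By Cauchy–Schwarz and (2), the increase is at most $\theta\,\mathrm{Var}\,\Theta'$. The average of this conditional variance is $F(X^i)-F(X\setminus i)$. ∎

Under (II), let $Q$ be the transition matrix, restricted to nonempty sets, of the following chain. Choose $i\in X$ uniformly, then move to $X^i$ with probability $\theta$ and to $X\setminus i$ with probability $\bar\theta=1-\theta$.

**Lemma 2.** *Under (I) or (II) there are $\rho<1$ and $K$, independent of $3\le N\le\infty$, and a function $V$ with $1\le V(X)\le K^{|X|}$ and $QV\le\rho V$.*

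*Proof.* Under (I) take $V=1$. Under (II), first let $N=\infty$, and run the chain in continuous time with each member acting at rate 1. For $r=\max X$ put $\psi(X)=r+\varphi$, where $\varphi$ depends on the membership of $(r-2,r-1)$ as in the table below.

The function $\psi$ increases with $X$. Its drift is therefore largest when all sites below $r-2$ are members. The table gives that drift, with contributions from $r,r-1,r-2,r-3$ in this order.

| $(r-2,r-1)$ | $\varphi$ | drift of $\psi$ |
|---|---|---|
| 11 | $.16$ | $(.84\theta-\bar\theta)-.16-.04+0=-.0224$ |
| 10 | $0$ | $(\theta-1.84\bar\theta)+0+(.12\theta-.22\bar\theta)+0=-.0248$ |
| 01 | $.12$ | $(.88\theta-1.12\bar\theta)-(.12\theta+.34\bar\theta)+0+.04\theta=-.0136$ |
| 00 | $-.22$ | $(1.22\theta-2.62\bar\theta)+0+0+.22\theta=-.0216$ |

The same comparison applies to $e^{\eta\psi}$, and the jumps in the table are bounded. So for small $\eta>0$ the mean of
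$$U(X)=e^{\eta\psi(X)}+e^{\eta\psi(-X)},\qquad U(\emptyset)=0,$$
decays exponentially in time. Since $|X|=O(U(X))$, the expected total number of steps $\tau(X)=\int_0^\infty E|X_t|\,dt$ is finite.

With common clocks and choices, the process started from a union is the union of the processes. Thus $\tau$ is increasing and subadditive, and one step changes it by at most $2\tau(\{0\})$. The mean change is $-1$. Hence $V=e^{\eta'\tau}$ works for small $\eta'>0$.

On a ring, define $V(X)$ as the infimum of $V$ over lifts of $X$ to $\mathbb Z$ having one representative per member. A step from such a lift produces a set containing a lift of the result on the ring. So the inequality is inherited. ∎

## 4 Analysis of the Games

### 4.1 Equilibrium distribution

**Proposition 1.** *Assume (I) or (II). For each $3\le N\le\infty$ the stationary distribution is unique, and finite marginals approach it exponentially fast from every initial state. Moreover $C_N-C_\infty=O(e^{-cN})$ for some $c>0$.*

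*Proof.* Take two ensembles of sizes $N\le N'$, with arbitrary initial distributions. Identify their players $|i|\le n$, where $n=\lfloor(N-1)/2\rfloor$.

Under (I), let $F_t(X)$ be half the absolute difference of the two means of $g_X$ at time $t$. Under (II), let a fair sign $\Theta$ select one of the ensembles, and let $F_t$ be (3) at time $t$. The total variation distance of the two marginals on $X$ is then at most $F_t(X)^{1/2}$. In both cases $0\le F_t\le1$ and $F_t(\emptyset)=0$.

Decompose according to the last play in $X$ before time $t$. Convexity and section 3 give, for $X\subset(-n,n)$,
$$F_t(X)\le e^{-|X|t}+\int_0^t|X|e^{-|X|v}(QF_{t-v})(X)\,dv .$$
Iterate $k$ times. A sum of $k$ successive exponential waiting times with rates at least 1 exceeds $t$ with probability at most $2^ke^{-t/2}$. By Lemma 2,
$$F_t(X)\le\rho^kV(X)+2^ke^{-t/2}\qquad\text{if }X\subset[k-n,\,n-k].$$

If $N=N'$, we use the matrix $Q$ of that ensemble, and $k$ is unrestricted. Taking $k=\lfloor t/4\rfloor$ proves uniqueness and exponential approach; existence follows from compactness. For the last assertion, take stationary ensembles with $N'=\infty$, $X=\{0\}$ and $k=n$, and let $t\to\infty$. ∎

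Let $\mathcal E$ be the open set of games in $(0,1)^4$ that satisfy (I), or (II) with strict inequality.

**Proposition 2.** *$C_\infty$ is real analytic on $\mathcal E$.*

*Proof.* Under (I), iterating (1) gives a series for $Eg_0$ that converges uniformly in a complex neighborhood of the game.

Under (II), let $N<\infty$ and let $\pi$ be the stationary distribution, which is positive. Replace $p_m$ by $p_m+wh_m$, with complex $|h_m|\le1$. The kernel of a play of $i$ becomes $P_i+wD_i$. The stationary distribution has an expansion $\sum_kw^k\nu_k$, with $\nu_0=\pi$.

Let $F_k$ be (3) for $\Theta=d\nu_k/d\pi$, and put $\beta_k=\max_{X\neq\emptyset}F_k(X)/V(X)$. Then $\beta_0\le1$, and $F_k(\emptyset)=0$ for $k\ge1$.

On $X$, the marginal of $\pi$ is the average over $i\in X$ of the marginals of $\pi P_i$. Likewise, the marginal of $\nu_k$ is the average of those of $\nu_kP_i+\nu_{k-1}D_i$. Lemma 1 bounds (3) for the pair $(\nu_kP_i,\pi P_i)$. For the pair $(\nu_{k-1}D_i,\pi P_i)$, Cauchy–Schwarz gives the bound $J F_{k-1}(X^i)$, where $J=\max_m[p_m(1-p_m)]^{-1}$. Convexity, the triangle inequality and Lemma 2 now give
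$$\sqrt{\beta_k}\le\sqrt{\rho\beta_k}+\sqrt{J\beta_{k-1}/\theta}.$$

So $\beta_k$ grows at most geometrically, uniformly in $N$ and $h$. The $k$th Taylor coefficient of $C_N$ has modulus at most $\sqrt{K\beta_k}$. The functions $C_N$ therefore have uniformly bounded holomorphic extensions to a fixed polydisc. They converge at nearby real points by Proposition 1, so Montel's theorem shows that the limit is analytic. ∎

### 4.2 Dependence on the number of players

In the rest of section 4 we take
$$p_0=\frac{1+a-2b+d}2,\qquad p_1=p_2=\frac{1+a-d}2,\qquad p_3=\frac{1+a+2b+d}2. \tag{4}$$
A play gives $\sigma_i$ the conditional mean $a+b(\sigma_{i-1}+\sigma_{i+1})+d\sigma_{i-1}\sigma_{i+1}$. We first fix a small $d>0$. Then $a$ and $b$ are taken sufficiently small, always with $|a|+2|b|\le d$. Put $\omega=e^{2\pi i/3}$.

**Proposition 3.** *There are $z_*>1$ and $\delta>0$ such that, for all small $(a,b)$,*
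$$C_N=C_\infty+\sum_{j=0}^2(\alpha_j+\alpha_j'N)\,\zeta_j^{-N}+O\big((z_*+\delta)^{-N}\big). \tag{5}$$
*Each $\zeta_j$ is analytic in $(a,b)$ and equals $\omega^jz_*$ at $a=b=0$. The terms $j=1,2$ are complex conjugates, and $(\alpha_1,\alpha_1')\ne(0,0)$.*

*Proof.* We continue $G(z)=\sum_{N\ge3}C_Nz^N$ meromorphically.

**Step 1: histories.** Start with one particle at site 0. A *move* at an occupied site removes its particle and toggles the occupation of no neighbor, one neighbor, or both. The respective factors are $a$, $b$ and $d$. A *history* is a finite sequence of timed moves ending with no particles. Its weight is the product of its factors times $e^{-L}$, where $L$ is the total occupation time of all sites. Sums over histories include integration over the times.

Iterate (1), with $\sigma$ in place of $g$, and write $1/|X|=\int_0^\infty e^{-|X|t}dt$. This shows that $C_N$ is the total weight of all histories.

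Consider particles that move at rate $1/2$ and choose moves in proportion to the moduli of the factors. Comparing weights with the probability densities of this process gives
$$\sum_{\text{histories with }k\text{ moves}}|\text{weight}|\,e^{L/2}\le(4d)^k. \tag{6}$$
The same comparison applies to the pieces of histories below, where some toggles are omitted or delayed.

**Step 2: cuts.** Label the sites $0,\dots,N-1$. A site $i$ is *single* if it has exactly one move, at a time $t_i$. Call $i\ne0$ a *right cut* if:

- $i-1$ and $i$ are single and $t_{i-1}<t_i$;
- the move at $i$ toggles $i+1$ (this toggle is the *signal*);
- there is no move at $i+1$ before the signal.

Left cuts are defined by reflection. A site other than 0 can move only after one of its neighbors has moved. So the times of first moves increase from 0 up to any right cut. It follows that all right cuts lie before all left cuts.

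At a right cut, assign the occupation of $i$ before $t_i$ to the near side, and its later occupation to the far side. The two sides then interact across the cut only through the signal.

Call the piece between consecutive right cuts $i$ and $i+n$ a *link* of length $n$. Its duration is $v=t_{i+n}-t_i$, which is at most its occupation time. The possible links and their weights do not depend on the rest of the history.

Inside a link, each site is first occupied from the left. Two adjacent single sites among $i,\dots,i+n-1$ would therefore create another cut. Hence a link has at least $(3n-1)/2$ moves, and $n=2$ is impossible. The only link of length 1 is a hop to the right, with factor $b$, since site $i$ must end empty. By (6),
$$\Phi(z,\lambda)=\sum_{\text{links}}\text{weight}\cdot z^ne^{-\lambda v}$$
converges uniformly for $|z|\le R=d^{-3/2}/16$ and $\mathrm{Re}\,\lambda\ge-1/2$. The first waiting time contributes a factor $1/(1+\lambda)$, so $\Phi=O(1/|\lambda|)$.

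**Step 3: skeletons.** Delete all right links and all left links from a history, replacing each of the two chains by a delay of its signal. What remains is a *skeleton* on a smaller ring, with at most one cut of each kind. Sum the weights of skeletons times $z^{\text{ring size}}$, and call the result:

- $W_0(z)$, for skeletons with no cut;
- $W_1(z,v)$, for those with only a right cut, with delay $v$;
- $W_2(z,v-v')$, for those with both cuts, with delays $v$ and $v'$.

In the last case only $v-v'$ matters, because the piece receiving both signals can be shifted in time. By reflection, $W_2$ is even in its second argument.

The counting argument of Step 2 fails only within a bounded distance of the origin, the cuts, and the ends of the two arms of increasing first-move times. So a skeleton with moves at $n$ sites has at least $3n/2-O(1)$ moves. The sites without moves form one arc. Once this arc has two sites, its length does not affect the weight, and summing over the length gives a factor $1/(1-z)$. There are $O(n^2)$ positions for the origin and each cut relative to the arc, so (6) shows that each $(1-z)W_j$ is analytic for $|z|<R$.

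Next, for $j=1,2$ we claim that
$$W_j(z,v)=w_j(z)+\widetilde W_j(z,v),\qquad (1-z)\widetilde W_j=O(e^{-|v|/2}), \tag{7}$$
with $(1-z)w_j$ analytic. It suffices to take $v\ge0$ and $v'=0$. If particles are present just before the delayed signal arrives, then $L\ge v$. Otherwise the skeleton consists of two successive histories, and $v$ enters only through the requirement that the first has ended in time. Define $w_j$ by summing over such pairs without that requirement. The pairs added in this way also have $L\ge v$. So (6) gives (7).

**Step 4: a formula for $G$.** For small $|z|$, the total duration of a chain of links has a weight measure $M$ with Laplace transform
$$m(z,\lambda)=\frac1{1-\Phi(z,\lambda)}.$$
Reinserting the chains gives
$$G=W_0+2\int W_1(z,v)\,M(dv)+\iint W_2(z,v-v')\,M(dv)M(dv').$$
Put $\widehat W_j(z,\lambda)=\int\widetilde W_j(z,v)e^{\lambda v}dv$ for $|\mathrm{Re}\,\lambda|<1/2$, with $\widetilde W_1=0$ for $v<0$. Separate the atom of $M$ at zero and apply Parseval's identity:
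$$\begin{aligned}G(z)={}&H(z)+2w_1m(z,0)+w_2m(z,0)^2\\&+\frac1{2\pi i}\int_{\mathrm{Re}\,\lambda=0}\Big[2\widehat W_1\,\big(m(z,\lambda)-1\big)+\widehat W_2\,\big(m(z,\lambda)m(z,-\lambda)-1\big)\Big]d\lambda .\end{aligned}\tag{8}$$
Here $(1-z)H$ is analytic for $|z|<R$. The integral converges because $\widehat W_j$ is square integrable on vertical lines and $m-1=O(1/|\lambda|)$. All bounds are uniform in $(a,b)$.

**Step 5: the case $a=b=0$.** Now all weights are nonnegative. Assign the three nonzero elements of $\mathbb Z_2^2$ periodically to the sites, as charges. On the line, and on a ring with $3\mid N$, every move conserves the total charge of the occupied sites. In particular a single particle cannot vanish there. Consequently:

- all link lengths are multiples of 3;
- $w_1=w_2=0$, and no skeleton has two sites without moves;
- $C_\infty=0$, and $C_N=0$ when $3\mid N$.

The links with moves at sites $1,2,3,1$ and $1,2,1,3$, counted from the cut, have total weights $d^4/18$ and $d^4/12$. Hence $\Phi(2d^{-4/3},0)>1$, while $\Phi(1,0)<1$ by (6). So $\Phi(z_*,0)=1$ for some
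$$1<z_*<2d^{-4/3}<R.$$

Put $z_j=\omega^jz_*$. The durations have a density. By the equality case of the triangle inequality, the only solutions of $\Phi=1$ with $|z|\le z_*$ and $\mathrm{Re}\,\lambda\ge0$ are the points $(z_j,0)$. At these points $\partial_\lambda\Phi<0$, and $z\,\partial_z\Phi$ has a common value $\Lambda>0$.

**Step 6: continuation.** By Step 5, compactness and Rouché's theorem, there are $\eta\in(0,1/2)$, small discs $\mathcal D_j$ about $z_j$, and $\delta>0$ with the following properties for all small $(a,b)$.

- For $z\in\mathcal D_j$, the function $1-\Phi(z,\cdot)$ has exactly one zero $\lambda(z)$ in $\mathrm{Re}\,\lambda\ge-\eta$. It is simple, and $|\lambda(z)|<\eta/2$.
- The analytic function $\lambda(z)$ has exactly one zero $\zeta_j$ in $\mathcal D_j$. It is simple and depends analytically on $(a,b)$.
- For $|z|<z_*+2\delta$ outside the concentric discs of half the radius, $1-\Phi(z,\cdot)$ has no zero with $\mathrm{Re}\,\lambda\ge0$.

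Formula (8) continues $G$ to the last region, with at most a simple pole at $z=1$. Where this region meets $\mathcal D_j$, we have $\mathrm{Re}\,\lambda(z)<0$. Move the contour there to $\mathrm{Re}\,\lambda=-\eta$. The new integral is analytic throughout $\mathcal D_j$. The only residue crossed is
$$\left.\frac{2\widehat W_1(z,\lambda)+\widehat W_2(z,\lambda)\,m(z,-\lambda)}{-\partial_\lambda\Phi(z,\lambda)}\right|_{\lambda=\lambda(z)}. \tag{9}$$
It is singular only where $-\lambda(z)=\lambda(z)$, that is, at $\zeta_j$, where it has at most a simple pole. Thus $G$ is meromorphic for $|z|<z_*+2\delta$. Apart from $z=1$, its only possible poles are the $\zeta_j$, of order at most 2. Cauchy's formula gives (5), and the constant term is $C_\infty$ by Proposition 1.

**Step 7: the complex poles are present.** Let $a=b=0$. On the ring of four sites, the moves at $0,1,3$ form a skeleton with both cuts, for all delays. So $\widehat W_2(z_*,0)>0$. Since $w_1=w_2=0$, (9) shows that $G$ has a simple pole at $z_*$.

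Because $C_N=0$ for $3\mid N$, we have
$$G(z)+G(\omega z)+G(\omega^2z)=0.$$
Hence $z_1$ or $z_2$ is a pole, and by conjugation both are. These poles are simple, so the integral of $G$ around a small circle about $z_1$ is nonzero. That integral is continuous in $(a,b)$. Therefore $\zeta_1$ is a pole for all small $(a,b)$. ∎

### 4.3 Constraints of the games

By Steps 1 and 5, $C_\infty$ is analytic in $(a,b,d)$ near the origin, and
$$C_\infty=\chi_a(d)\,a+\chi_b(d)\,b+O(a^2+b^2),\qquad\chi_a=1+O(d).$$
The power series $\chi_b$ has nonnegative coefficients and no constant term. It is not zero, because of the history
$$\{0\}\to\{-1,1\}\to\{-1,0,2\}\to\{-1,0,1\}\to\emptyset .$$
Thus $\chi_b=c\,d^{\ell}(1+O(d))$ with $c>0$ and $\ell\ge1$.

The constraint $C_\infty^{(B)}=0$ defines an analytic curve $a=a(b)$, with $a(0)=0$ and $a'(0)=-\chi_b/\chi_a=O(d)$. For $p=1/2$, game $A+B$ has parameters $(1-\gamma)(a,b,d)$. Along the curve,
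$$C_\infty^{(A+B)}=(1-\gamma)\,c\,d^{\ell}\big[(1-\gamma)^{\ell}-1+O(d)\big]\,b+O(b^2). \tag{10}$$
For small $d$, this is positive for all sufficiently small $b<0$.

We now follow the poles along the curve. At $a=b=0$, the derivatives $\partial_a\Phi$ and $\partial_b\Phi$ count links with exactly one move of factor $a$ or $b$. The link of length 1 contributes $z$ to $\partial_b\Phi(z,0)$. Apply (6) with $|a|=d$ or $2|b|=d$. For $|z|=z_*$, the other links contribute at most a constant times
$$\sum_{n\ge3}z_*^n\,(4d)^{(3n-1)/2}/d=z_*\,O(d^{1/3}),$$
since $z_*(4d)^{3/2}\le16d^{1/6}$. Differentiating $\Phi(\zeta_j,0)=1$ along the curve gives
$$\frac{d}{db}\log\zeta_j\Big|_{b=0}=-\frac{z_*}{\Lambda}\big(\omega^j+O(d^{1/3})\big).$$
So for small $b<0$,
$$|\zeta_1|=|\zeta_2|<z_*<|\zeta_0|, \tag{11}$$
and $\arg\zeta_1$ is strictly monotone in $b$.

## 5 Results

**Theorem 1.** *Under (I) or (II), the infinite game is exponentially ergodic and $C_N-C_\infty=O(e^{-cN})$ for some $c>0$. This applies:*

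*(a) to Toral's game $(1,\,0.16,\,0.16,\,0.7)$;*

*(b) to $A+B$ for every game $B$, if $p=1/2$ and $\gamma\ge1/5$;*

*(c) to the set $\mathcal E$, which fills more than $94.5\%$ of the cube and on which $C_\infty$ is analytic.*

*For fixed $p$ and $\gamma$, and almost every $B\in\mathcal E$, the paradox occurs either for all large $N$ or for no large $N$. This holds both in $(0,1)^4$ and in the cube.*

*Proof.* The first assertion is Proposition 1.

(a) With $u=99/50$ we get $k_0=1/330$, $k_1=k_2=-118/825$ and $k_3=-23/33$. Thus $\kappa=1627/1650<1$. The classical choice $u=2$ gives exactly $\kappa=1$.

(b) All probabilities lie in $[\gamma/2,\,1-\gamma/2]$, so the left side of (II) is at most $1-\gamma$.

(c) Analyticity is Proposition 2. For the volume, take $u=2$, so that $\kappa=|a|+2|b|+|d|$ in the notation (4). In the open cube, $\kappa\ge1$ only if the game or its mirror satisfies
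$$2p_1+p_3-p_0\ge2\qquad\text{or}\qquad p_0\ge2p_1+p_3 .$$
In the first case $p_3>p_0$ and $2p_1>p_0+p_3$, and (I) holds with another $u$:

- If $p_1\le p_3$, take $u=1$. All $k_j$ are nonnegative, and $\kappa=1-p_0$.
- If $p_1>p_3$, take $u=1+(p_1-p_3)/(p_1-p_0)$. Then $k_1=k_2=0$, and $\kappa=|1-p_1-(u-1)p_0|+p_1-p_0<1$.

In the second case put
$$x=1-p_0=\sin^2\xi,\qquad y=\min(p_1,p_3)=\sin^2\xi'.$$
The left side of (II) equals $\cos(\xi+\xi')$. So (II) fails only in the region $\Omega$ where $\xi+\xi'<t=\arcsin(3/5)$. We have
$$|\Omega|=\int_0^t\sin2\xi\,\sin^2(t-\xi)\,d\xi=\frac9{50}-\frac{6t}{25},$$
$$\iint_\Omega x=\iint_\Omega y=\frac12\int_0^t\sin2\xi\,\sin^4(t-\xi)\,d\xi=\frac{99}{1250}-\frac{3t}{25}.$$

Given $(x,y)$, the remaining coordinate ranges over a length $(1-x-3y)^+$ if $p_1\le p_3$, and over half of this if $p_3<p_1$. On $\Omega$ we have $x+y\le9/25$, hence $(1-x-3y)^+\le1-x-25y/9$. Since $t=0.6435\ldots$,
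$$\iint_\Omega(1-x-3y)^+\le|\Omega|-\frac{34}9\iint_\Omega y<0.0181 .$$
Counting both orderings and their mirrors, the complement of $\mathcal E$ has volume less than $3\times0.0181=0.0543$.

For the last assertion, note that $\mathcal E$ is preserved by mixing with any constant game in $(0,1)^4$. For (I) this follows from the convexity of $\kappa$. For (II) it follows from (2) and the concavity of $x(1-x)$. So $\mathcal E$ is connected, as is its intersection with the cube, and both $C_\infty^{(B)}$ and $C_\infty^{(A+B)}$ are analytic functions of $B$ there. Constant games show that neither function vanishes identically. Both are therefore nonzero almost everywhere, and at such points the signs at finite $N$ eventually equal those of the limits. ∎

The exceptional games with $p_3<p_1$ satisfy $p_0>p_1>p_3$. They and their mirrors are repulsive, and for repulsive games in the open cube the convergence of $C_N$ is known [5], [7]. Convergence therefore holds outside a set of volume less than $2\times0.0181=0.0362$.

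The words "almost every" cannot be removed from Theorem 1, even near the fair game.

**Theorem 2.** *Fix $0<\gamma<1$. For every sufficiently small $d>0$ there is $b_0>0$ with the following property. For $-b_0<b<0$, let $B$ be the game (4) with $a=a(b)$, and let $p\le1/2$ be sufficiently close to $1/2$. Then $A+B$ is winning for all large $N$, while*
$$C_N^{(B)}=\alpha N^{k}r^N\big[\cos(N\vartheta+\phi)+O(1/N)\big] \tag{12}$$
*for some $\alpha>0$, $k\in\{0,1\}$, $r\in(0,1)$ and real $\phi$. The angle $\vartheta$ is strictly monotone in $b$ and tends to $2\pi/3$ as $b\to0$.*

*For all but countably many $b$, the set of $N$ at which the paradox occurs has relative density $1/2$ in every infinite arithmetic progression. In particular, it is not eventually periodic.*

*Proof.* By (10) and continuity in $p$, we have $C_\infty^{(A+B)}>0$. So $A+B$ wins for all large $N$, by Proposition 1.

Since $C_\infty^{(B)}=0$, (5) and (11) give (12) with $r=1/|\zeta_1|$ and $\vartheta=\arg\zeta_1$. By strict monotonicity, $\vartheta/\pi$ is irrational for all but countably many $b$. For such $b$, Weyl's theorem shows that $N\vartheta+\phi$ is equidistributed modulo $2\pi$ along every arithmetic progression. Each sign in (12) then has relative density $1/2$. ∎

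In Theorem 2, game $A$ may be strictly losing, and all five probabilities may be arbitrarily close to $1/2$. The games satisfy $p_1=p_2<p_3<p_0$, which is also the ordering of Toral's probabilities.

## 6 Conclusion

On most of the parameter cube, the number of players affects the capital only through an exponentially small correction, and the paradox is eventually always present or always absent. When game $B$ is fair in the limit, that correction decides the outcome, and the paradox can follow an irrational rotation.

Two questions remain open. Convergence is not proved on a part of the cube of volume less than $0.0362$. For Toral's probabilities we have proved that the limit exists but have not determined its sign, so the occurrence of the paradox for every $N>8$, suggested in [3], still rests on numerical evidence.
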